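\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\wsat}{\mathrm{wsat}}

\begin{document}

\title{\bf The complexity of weak saturation for bridgeless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graphs $G$ and $F$, the weak saturation number $\wsat(G,F)$ is the least number of edges of $G$ from which the remaining edges can be restored one at a time, each completing a copy of $F$. Computing it is known to be NP-hard when $F$ is $K_r$ or $K_{r,r}$ with $r\geqslant3$. We prove that it is NP-hard for every fixed graph $F$ that has an edge and no bridge. For all these graphs, it is even NP-hard to approximate $\wsat(G,F)$ within a factor of $2^{(\log n)^{1-\varepsilon}}$, where $n$ is the order of $G$. Together with the same statement for stars with at least three edges, this determines the complexity of the problem for all complete multipartite graphs and all connected edge-transitive graphs $F$. We also show that computing $\wsat(K_n,F)$ is NP-hard when $F$ is part of the input.
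\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $G$ be a graph, called the {\sl host}, and let $F$ be a graph with at least one edge, called the {\sl pattern}. A spanning subgraph $H$ of $G$ {\sl percolates} if the other edges of $G$ can be added to $H$ one at a time so that each lies in a copy of $F$ when it is added. A percolating subgraph containing no copy of $F$ is {\sl weakly $F$-saturated}, and the least number of edges in such a subgraph is the {\sl weak saturation number} $\wsat(G,F)$. As usual, $\wsat(K_n,F)$ is shortened to $\wsat(n,F)$.

The parameter goes back to Bollob\'as \cite{Bol}. Its value is known for rather few patterns, even when the host is complete. Among them are complete graphs \cite{Lov} and balanced complete bipartite graphs \cite{Kal,KMM}, for which the lower bounds come from linear algebra. Miralaei, Mohammadian, and Tayfeh-Rezaie \cite{MMT} determined $\wsat(n,K_{2,t})$ by a combinatorial argument.

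The study of the algorithmic problem is recent. Tancer and Tyomkyn \cite{TT} proved that it is NP-hard to decide whether $\wsat(G,K_3)=n-1$ for a graph $G$ of order $n$. Their proof relates weak saturation to shellability of simplicial complexes. Starting from this theorem, Chen and Xie \cite{CX} obtained NP-hardness for the patterns $K_r$ and $K_{r,r}$ with $r\geqslant3$. These results raise the problem of deciding for which fixed patterns the weak saturation number is hard to compute. As far as we know, the answer was not known for any cycle of length at least $4$, or for any $K_{s,t}$ with $2\leqslant s<t$.

We solve this problem for all {\sl bridgeless} patterns, that is, for all graphs in which every edge lies on a cycle. A minimization problem is said to be {\sl NP-hard to approximate within $\gamma$} if, given an instance and an integer $k$, it is NP-hard to distinguish an optimum of at most $k$ from an optimum greater than $\gamma k$. Two vertices are {\sl twins} if they have the same neighbors apart from each other. A graph is {\sl $t$-thick} if its vertex set can be partitioned into cliques of twins, each of size at least $t$.

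\begin{theorem}\label{main}
Let $F$ be a fixed bridgeless graph of order $t$ with at least one edge.
\begin{itemize}
\item[{\rm (i)}] It is NP-complete to decide, given a graph $G$ and an integer $k$, whether $\wsat(G,F)\leqslant k$.
\item[{\rm (ii)}] For every $\varepsilon\in(0,1)$, it is NP-hard to approximate $\wsat(G,F)$ within $2^{(\log n)^{1-\varepsilon}}$, where $n$ is the order of $G$.
\end{itemize}
Both statements remain true if $G$ is required to be $t$-thick.
\end{theorem}

The pattern in Theorem \ref{main} may be disconnected or have cut vertices. After treating stars separately, we obtain a complete classification for two families, each of which contains all the patterns of \cite{TT,CX}.

\begin{corollary}\label{dichotomy}
Let $F$ be a connected graph with at least one edge that is complete multipartite or edge-transitive. If $F$ has at most two edges, then $\wsat(G,F)$ can be computed in polynomial time. Otherwise, statements {\rm (i)} and {\rm (ii)} of Theorem \ref{main} hold for $F$ on unrestricted hosts.
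\end{corollary}

The hypothesis of Theorem \ref{main} is sharp for thick hosts. If a connected pattern of order $t$ has a bridge, then its weak saturation number in a $t$-thick host is easily found up to a constant factor, as we show in Lemma \ref{bridge}. On unrestricted hosts, we do not classify the patterns with a bridge other than stars.

The classical number $\wsat(n,F)$ leads to a second question, in which the pattern is the input. For $n\geqslant|V(F)|$, the first step of the process shows that $\wsat(n,F)\geqslant|E(F)|-1$. Faudree, Gould, and Jacobson \cite{FGJ} studied graphs attaining this bound. We show that such graphs are hard to recognize.

\begin{theorem}\label{complete}
Given a connected graph $F$, it is NP-complete to decide whether $\wsat(n,F)=|E(F)|-1$ for $n=2|V(F)|$. It is NP-hard to decide whether this equality holds for all sufficiently large $n$.
\end{theorem}

Our approach comes from \cite{MMT}. There, the $K_{2,t}$-process is followed through classes of twins rather than through single edges, a device that also appears in \cite{BMT}. The graph is padded with pendent vertices to make room for these classes, and failure to percolate is certified by a supergraph, described in terms of the classes, on which the process is stuck. We use these tools directly in Section \ref{sec2} to prove Theorem \ref{complete}. For an arbitrary pattern, the process has no reason to create twins. In Section \ref{sec3}, we therefore build large classes of twins into the host. The process induced on the classes then lies between two processes that depend only on the order of $F$, so a single reduction serves all bridgeless patterns of that order.

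We close the introduction with some notation. We write $e(G)$ for the number of edges of $G$, $\delta(G)$ for its minimum degree, and $G[U]$ for the subgraph induced on $U$. The edgeless graph of order $n$ is $\overline{K_n}$, and $G_1\vee G_2$ is the join of $G_1$ and $G_2$. The {\sl incidence graph} of a family of triples is the bipartite graph in which each triple is adjacent to its three entries. A spanning subgraph $\Gamma$ of $G$ is {\sl $F$-closed} if no copy of $F$ in $G$ has exactly one edge outside $\Gamma$. The following facts are used without further mention.

\begin{observation}
A spanning subgraph $H$ of $G$ percolates if and only if $G$ is the only $F$-closed subgraph containing $H$. Moreover, $\wsat(G,F)$ is the least number of edges in a percolating subgraph.
\end{observation}

Indeed, the process never leaves an $F$-closed subgraph, and it can stop only at one. Also, a smallest percolating subgraph has no copy of $F$, since an edge of such a copy could be deleted and then restored in the first step.

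\section{Hardness of computing $\boldsymbol{\wsat(n,F)}$}\label{sec2}

Akiyama, Nishizeki, and Saito \cite{ANS} proved that it is NP-complete to decide whether a cubic bipartite graph is Hamiltonian. Let $Q$ be a cubic bipartite graph with parts $A=\{a_1,\ldots,a_p\}$ and $C=\{c_1,\ldots,c_p\}$, so that $p\geqslant3$. We form a connected graph $F$ from $Q$ by taking new vertices $b_0,\ldots,b_p$ and adding the following:
\begin{itemize}
\item the path $P=b_0a_1b_1a_2\cdots a_pb_p$;
\item the edges $a_1b_2,\ldots,a_1b_p$, so that $a_1$ is adjacent to every $b_i$;
\item the cycle $b_1c_1b_2c_2\cdots b_pc_pb_1$;
\item three pendent vertices at each vertex of $C$.
\end{itemize}
Note that $b_0$ is also pendent, that $F[V(Q)]=Q$, and that $F-V(Q)$ has no edge. We begin with the upper bound.

\begin{lemma}\label{ham}
If $Q$ is Hamiltonian and $n\geqslant2|V(F)|$, then $\wsat(n,F)=e(F)-1$.
\end{lemma}

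\begin{proof}
Start with $F$ minus an edge, together with a set $O$ of $n-|V(F)|$ isolated vertices, and restore the deleted edge. If $o\in O$ is adjacent to all but one of the neighbors in $F$ of a vertex $y$, then $o$ can be joined to the remaining neighbor, because $o$ may take the place of $y$ in $F$. Applying this to the pendent vertices $y$, we join $O$ completely to $C\cup\{a_1\}$. Applying it next to $y=b_1,\ldots,b_{p-1}$ in turn, we join $O$ completely to $a_2,\ldots,a_p$. Thus, $O$ becomes a class of twins adjacent to all of $V(Q)$.

In $F$, the set $C\cup\{b_1,\ldots,b_p\}$ induces a cycle of length $2p$, and the other vertices span the single edge $a_1b_0$. Map this cycle onto a Hamilton cycle of $Q$ and the other vertices injectively into $O$. We may send $a_1b_0$ to any pair in $O$, so $O$ can be made a clique. This clique has at least $|V(F)|$ vertices and $F$ has a pendent vertex. Hence, any further vertex can be joined to the whole clique. Repeating this, we reach $K_n$.
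\end{proof}

For the lower bound, we exhibit a supergraph on which the process is stuck.

\begin{lemma}\label{nonham}
If $Q$ is not Hamiltonian and $n\geqslant|V(F)|$, then $\wsat(n,F)\geqslant e(F)$.
\end{lemma}

\begin{proof}
A percolating graph with fewer than $e(F)$ edges has all its edges in the copy of $F$ created in the first step. It is therefore contained in a copy of $\Gamma=Q\vee\overline{K_{n-2p}}$. As $\Gamma$ is not complete, it suffices to show that $\Gamma$ is $F$-closed in $K_n$.

Suppose that $e$ is a nonedge of $\Gamma$ and that some embedding of $F$ in $\Gamma+e$ uses $e$. Let $U$ be the set of vertices of $F$ that are mapped into $V(Q)$. Then, $|U|\leqslant2p$ and $F-U$ has at most one edge. The vertices of $F$ are partitioned into the path $P$ and $p$ stars, each with its center in $C$ and three leaves. The set $U$ contains the center or at least two leaves of each star. It also contains at least $p$ vertices of $P$, since $P$ has a matching of size $p$ after any one edge is deleted. Consequently,
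$$|U|=2p,\qquad C\subseteq U,\qquad |U\cap V(P)|=p.$$

First, assume that both ends of $e$ lie in $V(Q)$. Then, $F-U$ has no edge. The only independent set of size $p+1$ in $P$ is $\{b_0,\ldots,b_p\}$, so $U=A\cup C$. The image of $F[U]$ is thus a cubic spanning subgraph of $Q+e$ containing $e$. It must equal $Q+e-e'$ for an edge $e'$ of $Q$. The degrees force $e'$ to have the same ends as $e$, which is impossible.

Next, assume that both ends of $e$ lie outside $V(Q)$. Then, $F-U$ has exactly one edge, and $F[U]$ is isomorphic to a spanning subgraph of $Q$. The first fact gives $U\neq A\cup C$, so $U$ contains some $b_j$. It follows that $a_1\notin U$, as otherwise $a_1$ would have degree at least $4$ in $F[U]$. Since $a_1$ is adjacent to all of $b_0,\ldots,b_p$, at most one of these vertices lies outside $U$. From $|U\cap V(P)|=p$, we conclude that exactly one of them, say $b_i$, lies outside $U$ and that $A\cap U=\varnothing$. Each of $b_1,\ldots,b_p$ has at least two neighbors in $A$, so $i=0$. Therefore, $F[U]$ is a cycle of length $2p$ and $Q$ is Hamiltonian, a contradiction.
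\end{proof}

The first problem in Theorem \ref{complete} belongs to NP, since one can list the initial edges, the order of the other edges, and a copy of $F$ for each step. Lemmas \ref{ham} and \ref{nonham} now give both parts of that theorem.

\section{Hardness of computing $\boldsymbol{\wsat(G,F)}$}\label{sec3}

Throughout this section, $t\geqslant3$ is a fixed integer. Our first lemma removes the pattern from the problem.

For a graph $G_0$, let $G_0^{(t)}$ be obtained by replacing each vertex $v$ with a clique $V_v$ of size $t$, and joining $V_u$ completely to $V_v$ whenever $uv\in E(G_0)$. This graph is $t$-thick. An edge between $V_u$ and $V_v$ is said to lie {\sl over} $uv$. A nonempty set $D\subseteq E(G_0)$ is a {\sl barrier} if no closed walk of length at most $t$ in $G_0$ takes exactly one of its steps along an edge of $D$. Let $\beta(G_0)$ be the least size of a set of edges that meets every barrier.

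\begin{lemma}\label{twins}
Let $F$ be a bridgeless graph with at least one edge and at most $t$ vertices, and let $G_0$ have no isolated vertex. Then,
$$\beta(G_0)\leqslant\wsat\big(G_0^{(t)},F\big)\leqslant2t^2\,\wsat(G_0,K_3).$$
\end{lemma}

\begin{proof}
Let $H_0$ be a smallest weakly $K_3$-saturated subgraph of $G_0$. It has no isolated vertex, since such a vertex would never receive an edge. Hence, $e(H_0^{(t)})\leqslant\binom{2t}{2}e(H_0)$. Starting from $H_0^{(t)}$, we follow the $K_3$-process on $G_0$. Suppose that this process adds $uw$ by means of a triangle $uvw$, and take $a\in V_u$ and $b\in V_w$. All pairs in $V_v\cup\{a,b\}$ other than $ab$ are already present, so $ab$ completes a copy of $F$. Thus, all edges over $uw$ can be added. This shows that $H_0^{(t)}$ percolates and gives the upper bound.

Now, let $D$ be a barrier and let $\Gamma$ be obtained from $G_0^{(t)}$ by deleting all edges over members of $D$. Suppose that a copy of $F$ has exactly one edge outside $\Gamma$. As $F$ is bridgeless, this edge lies on a cycle of length at most $t$ in the copy. Replace each vertex of the cycle by its class and omit the steps inside classes. We obtain a closed walk of length at most $t$ in $G_0$ with exactly one step in $D$, a contradiction. So, $\Gamma$ is $F$-closed. It follows that every percolating subgraph $H$ has an edge over a member of $D$. The edges of $G_0$ over which $H$ has an edge therefore meet every barrier, and $e(H)\geqslant\beta(G_0)$.
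\end{proof}

It remains to construct graphs $G_0$ for which $\beta(G_0)$ and $\wsat(G_0,K_3)$ are comparable and hard to approximate. A {\sl monotone circuit} consists of variables and of AND and OR gates with two inputs, which may coincide. It has no constants, and one of its gates is the output. Its {\sl size} is the total number of variables and gates. Let $\mu(\Phi)$ be the least number of true variables in a satisfying assignment of a monotone circuit $\Phi$. Clearly, $\mu(\Phi)\geqslant1$, and all gates are true when all variables are true. The problem of approximating $\mu$ was studied in \cite{ABMP}. We use the following result, which holds already for formulas.

\begin{theorem}[Dinur and Safra \cite{DS}]\label{DS}
For every $\varepsilon\in(0,1)$, it is NP-hard to approximate $\mu(\Phi)$ within $2^{(\log s)^{1-\varepsilon}}$, where $s$ is the size of $\Phi$.
\end{theorem}

A {\sl system} $\mathcal{S}$ consists of a finite set $X$, partitioned into $X_1,X_2,X_3$, and a family of triples from $X_1\times X_2\times X_3$ in which every element of $X$ occurs. A set $Y\subseteq X$ is {\sl closed} if no triple has exactly two entries in $Y$. A set {\sl generates} $\mathcal{S}$ if $X$ is the only closed set containing it. Let $g(\mathcal{S})$ be the least size of a generating set.

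The next lemma turns circuits into systems. Feeding the output of a circuit back to its inputs through one-way gadgets is a standard technique for generation problems; see \cite{ADF,Chen} for related reductions.

\begin{lemma}\label{system}
Given a monotone circuit $\Phi$, one can construct in polynomial time a system $\mathcal{S}$ with $\mu(\Phi)\leqslant g(\mathcal{S})\leqslant\mu(\Phi)+2$.
\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_p$ be the variables. Take copies $\Phi_1,\ldots,\Phi_p$ of $\Phi$ that share the variables and have disjoint sets of gates. Let $X_1$ consist of the variables and all these gates. We introduce the following {\sl rules}:
\begin{itemize}
\item $(a,b\to c)$ for each AND gate $c$ with inputs $a,b$;
\item $(a,a\to c)$ and $(b,b\to c)$ for each OR gate $c$ with inputs $a,b$;
\item $(a,a\to y_i)$ for each $i$, where $a$ is the output of $\Phi_i$.
\end{itemize}
Put a new element $o_2$ in $X_2$ and a new element $o_3$ in $X_3$. For each rule $\rho=(a,b\to c)$, put new elements $\rho_1,\rho_4$ in $X_2$ and $\rho_2,\rho_3$ in $X_3$, and take the five triples
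\begin{equation}\label{five}
(a,\rho_1,o_3),\quad(a,\rho_1,\rho_2),\quad(b,o_2,\rho_3),\quad(b,\rho_4,\rho_3),\quad(c,\rho_4,\rho_2).
\end{equation}
Every element occurs in a triple, so this defines a system $\mathcal{S}$.

Reading \eqref{five} from left to right, we see that a closed set containing $o_2,o_3,a,b$ also contains $\rho_1,\rho_2,\rho_3,\rho_4$ and $c$. Consider a closed set containing $o_2$, $o_3$, and the true variables of a satisfying assignment. It contains the output of every $\Phi_i$, and hence every variable. It then contains every gate and every other element. Thus, $g(\mathcal{S})\leqslant\mu(\Phi)+2$.

Conversely, let $S$ generate $\mathcal{S}$. Form $S'\subseteq X_1$ from $S$ by discarding $o_2,o_3$ and, for each rule $\rho=(a,b\to c)$, replacing $\rho_1,\rho_2$ with $a$ and $\rho_3,\rho_4$ with $b$. Let $I$ be the set of indices $i$ for which $S'$ contains $y_i$ or a gate of $\Phi_i$. Then, $|I|\leqslant|S|$. It is enough to show that $\Phi$ is satisfied when precisely the variables $y_i$ with $i\in I$ are true.

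Suppose otherwise. Let $Z$ consist of these variables, all gates of $\Phi_i$ for $i\in I$, and the true gates of $\Phi_i$ for $i\notin I$. Then, $S'\subseteq Z\neq X_1$. Moreover, every rule $(a,b\to c)$ with $a,b\in Z$ has $c\in Z$, since the output of $\Phi_i$ is not in $Z$ when $i\notin I$. Extend $Z\cup\{o_2,o_3\}$ to a set $Y$ by adding, for each rule $\rho=(a,b\to c)$,
$$\rho_1\text{ if }a\in Z,\qquad\rho_2\text{ if }\{a,c\}\cap Z\neq\varnothing,\qquad\rho_3\text{ if }b\in Z,\qquad\rho_4\text{ if }\{b,c\}\cap Z\neq\varnothing.$$
The first two triples in \eqref{five} lie in $Y$ if $a\in Z$, and otherwise each has at most one entry in $Y$. The same holds for the next two triples with $b$ in place of $a$. The last triple lies in $Y$ if $c\in Z$. If $c\notin Z$, then $a$ and $b$ are not both in $Z$, and this triple has at most one entry in $Y$. Hence, $Y$ is closed and $S\subseteq Y\neq X$, a contradiction.
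\end{proof}

To represent a system by a graph, we need many auxiliary edges, whose cost would hide the value of $g(\mathcal{S})$. We avoid this by sharing them among many copies of the system. The copies are glued along a hypergraph of large girth, in the spirit of the amalgamation method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. The usual greedy argument supplies the hypergraph.

\begin{lemma}\label{girth}
Let $d$ be a positive integer and let $U_1,U_2,U_3$ be disjoint sets of size $q=8(4d)^t$. In time polynomial in $d$, one can find a family $\mathcal{H}\subseteq U_1\times U_2\times U_3$ of $dq$ triples whose incidence graph has no cycle of length at most $2t$.
\end{lemma}

\begin{proof}
We add triples one at a time, keeping every point in at most $2d$ of them. Suppose that fewer than $dq$ triples have been chosen. Then, more than $q/2$ points of each $U_i$ lie in fewer than $2d$ triples. In the incidence graph, at most $\sum_{j=0}^t(4d)^j\leqslant q/4$ points are within distance $2t$ of a given point. We can therefore successively choose points of $U_1,U_2,U_3$ that lie in fewer than $2d$ triples and have pairwise distances greater than $2t$. Adding this triple creates no cycle of length at most $2t$.
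\end{proof}

We now construct $G_0$ from a system $\mathcal{S}$. Let $B$ be obtained from the incidence graph of $\mathcal{S}$ by replacing each edge with a path of length $t$. We call the vertices of $B$ {\sl nodes}; among them are the elements and the triples of $\mathcal{S}$. For $x\in X$, let $T_x$ be the tree formed by the paths from $x$ to the triples containing $x$. A node that is not a triple lies in exactly one of these trees.

For $x\in X_i$, let $L_x$ be the graph on
$$V(T_x)\times\big(\{1,2,3\}\setminus\{i\}\big)$$
in which two distinct vertices are adjacent if their first coordinates are equal or adjacent in $T_x$. Set $J=\bigcup_{x\in X}L_x$. The graphs $L_x$ are edge-disjoint. For every triple $\tau=(x_1,x_2,x_3)$, the vertices $(\tau,1),(\tau,2),(\tau,3)$ form a triangle of $J$, whose side opposite to $(\tau,i)$ belongs to $L_{x_i}$.

Apply Lemma \ref{girth} with $d=e(J)$, and put $m=|\mathcal{H}|=qe(J)$. For $h=(v_1,v_2,v_3)\in\mathcal{H}$, let $J_h$ be the image of $J$ under the map $(z,i)\mapsto(z,v_i)$. Finally, set
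$$G_0=\bigcup_{h\in\mathcal{H}}J_h.$$
This graph has no isolated vertex and, as $t$ is fixed, it is constructed in polynomial time.

An edge of $G_0$ is {\sl flat} if its ends have the same second coordinate, and is a {\sl cross edge} otherwise. Each edge of $J$ gives rise to at most $q$ flat edges, so there are at most $m$ flat edges. Two members of $\mathcal{H}$ share at most one point. Hence, a cross edge lies in a unique $J_h$, where it is the image of an edge of a unique $L_x$. We give it the {\sl label} $(x,h)$. Every pair in $X\times\mathcal{H}$ occurs as a label.

The next two lemmas bound the two sides of Lemma \ref{twins} for this graph.

\begin{lemma}\label{upper}
We have $\wsat(G_0,K_3)\leqslant m(g(\mathcal{S})+1)$.
\end{lemma}

\begin{proof}
Let $S$ be a smallest generating set. Take all flat edges, and one edge with label $(x,h)$ for each $x\in S$ and $h\in\mathcal{H}$. These are at most $m(g(\mathcal{S})+1)$ edges. Let $\Gamma$ be a $K_3$-closed subgraph containing them. We show that $\Gamma=G_0$.

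Fix $x\in X$ and $h\in\mathcal{H}$. Each edge of $T_x$ gives a copy of $K_4$ in $J_h$, made of two disjoint flat edges and four edges with label $(x,h)$. If $\Gamma$ contains one of these four edges, then it contains a spanning path of this $K_4$, and hence the whole $K_4$. The copies given by adjacent edges of $T_x$ share a cross edge. Since $T_x$ is connected, $\Gamma$ contains either all or none of the edges with label $(x,h)$.

Let $Y_h$ be the set of those $x$ for which it contains all of them. The triangles associated with the triples of $\mathcal{S}$ show that $Y_h$ is closed. As $S\subseteq Y_h$, we get $Y_h=X$ for every $h$.
\end{proof}

\begin{lemma}\label{lower}
We have $\beta(G_0)\geqslant mg(\mathcal{S})$.
\end{lemma}

\begin{proof}
Let $R$ be a set of fewer than $mg(\mathcal{S})$ edges of $G_0$. For some $h=(v_1,v_2,v_3)\in\mathcal{H}$, fewer than $g(\mathcal{S})$ cross edges of $J_h$ belong to $R$. So, there is a closed set $Y\neq X$ containing every $x$ for which $R$ has an edge with label $(x,h)$. Let $D$ be the set of all edges with a label $(x,h)$ such that $x\notin Y$. Then, $D$ is nonempty and disjoint from $R$. It suffices to prove that $D$ is a barrier.

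Let $W$ be a closed walk of length at most $t$ that takes a step along an edge of $D$, with label $(x,h)$ say. We first claim that there is a triple $\tau=(x_1,x_2,x_3)$ of $\mathcal{S}$ such that the label of every cross edge of $W$ begins with an entry of $\tau$. The first coordinates of the vertices of $W$ form a connected set of at most $t$ nodes of $B$. If this set contains a triple $\tau$, then it lies within distance $t-1$ of $\tau$, and so it meets only the trees of the three entries of $\tau$. If it contains no triple, then it meets only $T_x$, and any triple containing $x$ will do. This proves the claim.

The element $x$ is an entry of $\tau$ outside $Y$. Since $Y$ is closed, a second entry of $\tau$ lies outside $Y$. By symmetry, assume that $x=x_1$ and $x_2\notin Y$. The second coordinates of the ends of an edge with label $(x_i,h)$ are the two points of $h$ other than $v_i$. Hence, every cross edge of $J_h$ that is used by $W$ and has an end with second coordinate $v_3$ has label $(x_1,h)$ or $(x_2,h)$, and so belongs to $D$. The walk $W$ takes at least one step of this kind.

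We now map $W$ to a closed walk $W'$ in the incidence graph of $\mathcal{H}$. Replace each vertex by its second coordinate and omit the flat steps. Replace a step along a cross edge of $J_{h'}$, from second coordinate $v$ to second coordinate $v'$, by the path $v,h',v'$. The walk $W'$ has length at most $2t$, so its edges form a tree by Lemma \ref{girth}. Thus, $W'$ traverses each edge an even number of times. Its traversals of the edge $v_3h$ correspond exactly to the steps described in the previous paragraph. Therefore, $W$ takes at least two steps in $D$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a monotone circuit $\Phi$ of size $s$, construct $\mathcal{S}$, $G_0$, and the $t$-thick graph $G=G_0^{(t)}$. This takes polynomial time, and the order $n$ of $G$ is at most $s^c$ for a constant $c$ depending only on $t$. By Lemmas \ref{twins}, \ref{system}, \ref{upper}, and \ref{lower},
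\begin{equation}\label{sandwich}
m\mu(\Phi)\leqslant\wsat(G,F)\leqslant2t^2m\big(\mu(\Phi)+3\big)\leqslant8t^2m\mu(\Phi).
\end{equation}
For a positive integer $k$, put $k'=8t^2mk$. If $\mu(\Phi)\leqslant k$, then $\wsat(G,F)\leqslant k'$. If $\mu(\Phi)>2^{(\log s)^{1-\varepsilon/2}}k$, then
$$\wsat(G,F)>\frac{2^{(\log s)^{1-\varepsilon/2}}}{8t^2}\,k'\geqslant2^{(\log n)^{1-\varepsilon}}k',$$
provided that $s$ is large in terms of $t$ and $\varepsilon$. Circuits of bounded size can be solved directly. Hence, Theorem \ref{DS}, applied with $\varepsilon/2$, gives (ii) and the hardness in (i). Membership in NP follows as in Section \ref{sec2}.
\end{proof}

We turn to stars. Their process is close to target set selection, whose inapproximability is due to Chen \cite{Chen}, and it can simulate a system directly.

\begin{lemma}\label{star}
Given a system $\mathcal{S}$, one can construct in polynomial time a graph $G$ with
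$$g(\mathcal{S})\leqslant\wsat(G,K_{1,t})\leqslant g(\mathcal{S})+(t-1)(t-2).$$
\end{lemma}

\begin{proof}
Start with the incidence graph of $\mathcal{S}$, whose edges we call {\sl incidences}, and add $t-2$ new vertices called {\sl hubs}. Join every element to all hubs and every triple to $t-3$ of them. Attach $t-1$ pendent vertices to each hub. In the resulting graph $G$, an edge can be added exactly when one of its ends already has at least $t-1$ edges.

Take these pendent edges, together with one incidence at each element of a smallest generating set. All edges at the hubs can be added. After that, an element with one incidence receives all of its incidences, and a triple with two incidences receives the third. So, the elements that receive their incidences form a closed set, which must be $X$. This proves the upper bound.

If $H$ has fewer than $g(\mathcal{S})$ edges, then the elements having an incidence in $H$ lie in a closed set $Y\neq X$. Delete from $G$ all incidences at elements outside $Y$. Both ends of each deleted edge have degree at most $t-2$ in the remaining graph. That graph is therefore $K_{1,t}$-closed, and it contains $H$. Hence, $H$ does not percolate.
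\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
We have $\wsat(G,K_2)=0$, and $\wsat(G,K_{1,2})$ is the number of components of $G$ that contain an edge. For $F=K_{1,t}$ with $t\geqslant3$, Lemmas \ref{system} and \ref{star} give $\mu(\Phi)\leqslant\wsat(G,F)\leqslant t^2\mu(\Phi)$, and the argument following \eqref{sandwich} applies with $m=1$.

By Theorem \ref{main}, it remains to note that $F$ is bridgeless unless it is a star. In a complete multipartite graph other than a star, every edge lies on a cycle of length $3$ or $4$. If a connected edge-transitive graph has a bridge, then it is a tree all of whose edges are pendent, and so it is a star.
\end{proof}

Our last lemma shows what happens on thick hosts when the pattern has a bridge.

\begin{lemma}\label{bridge}
Let $F$ be a connected graph of order $t$ with a bridge, and let $G$ be a $t$-thick graph with $n$ vertices and $c$ components.
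\begin{itemize}
\item[{\rm (i)}] If $\delta(F)=1$, then $c\leqslant\wsat(G,F)\leqslant\binom{t}{2}c$.
\item[{\rm (ii)}] If $\delta(F)\geqslant2$, then $n/2\leqslant\wsat(G,F)\leqslant\binom{t}{2}n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $F$ is connected and has at least two edges, a percolating subgraph has an edge in each component of $G$. If $\delta(F)\geqslant2$, it has an edge at each vertex. This gives the lower bounds.

If $\delta(F)=1$, then a vertex lying in a $K_t$ of the current graph can receive all its edges, each as a pendent edge of $F$. Start with a $K_t$ inside one class of twins in each component. Its vertices receive all their edges. Then, every vertex of the same or an adjacent class lies in a $K_t$ and receives all its edges as well. Continuing from class to class, we reach $G$. This proves (i).

For (ii), choose a clique $Q_x$ of size $t$ containing $x$ for every vertex $x$, and start with the union of these cliques. Let the two sides of a bridge of $F$ have $t_1$ and $t-t_1$ vertices. Given a missing edge $xy$, choose $t_1$ vertices of $Q_x$ including $x$, and then $t-t_1$ further vertices of $Q_y$ including $y$. The edge $xy$ completes a copy of $F$ on these vertices, in which it is the bridge.
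\end{proof}

Assume that $\mathrm{P}\neq\mathrm{NP}$ and let $F$ be a connected graph of order $t\geqslant3$. By Theorem \ref{main} and Lemma \ref{bridge}, $\wsat(G,F)$ can be approximated within a constant factor in polynomial time on $t$-thick hosts if and only if $F$ has a bridge.

\end{document}
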